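\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Square differences modulo $m$]{A short proof of the Ford--Gabdullin
theorem on square differences modulo $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ford and Gabdullin showed that, whenever $\e(m)\to0$, almost every $m$ has the
property that subsets of $\Z_m$ with no non-zero square difference have at most
$m^{1/2-\e(m)}$ elements. We give a short elementary proof of their theorem in
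its quantitative form, with somewhat stronger bounds.
\end{abstract}

\maketitle

\section{Introduction}

Write $R_m$ for the set of all squares in $\Z_m$, including $0$. We are
concerned with the size of a set $A\subset\Z_m$ satisfying
\begin{equation}\label{avoid}
(A-A)\cap R_m=\{0\}.
\end{equation}
Ruzsa \cite{R} used such sets, with $m$ square-free, as sets of digits in his
construction of large sets of integers with no square difference; see
\cite{K} for recent progress on that problem. He conjectured that
$|A|\le m^{1/2}$ for square-free $m$, and obtained this bound when all prime
factors of $m$ are $1\pmod 4$. A proof of this case by means of the Lov\'asz
theta function is given by Naslund \cite{N}.

The difficulty lies with the primes $3\pmod4$. Let $\omega(m)$ count the
distinct prime factors of $m$, and let $\omega_3(m)$ count those which are
$3\pmod 4$. Gabdullin \cite{G} proved that
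$|A|\le m^{1/2}(3\omega(m))^{3\omega(m)/2}$ for square-free $m$. Ford and
Gabdullin \cite{FG} then found an additional saving when $\omega_3(m)$ is odd,
and used it to go below $m^{1/2}$ for almost all $m$. We give new proofs of
their two main results, in the following form.

\begin{theorem}\label{th1}
Suppose that $m$ is square-free and $n=\omega_3(m)$. For even $n$ put $q=1$,
and for odd $n$ let $q$ be the smallest prime factor of $m$ which is
$3\pmod 4$. Then every $A\subset\Z_m$ satisfying \eqref{avoid} has
\[
|A|\le m^{1/2}q^{-1/2}(n+1)^n .
\]
\end{theorem}

\begin{theorem}\label{th2}
Put $c=10^{-4}$, and suppose that $x\ge3$ and $(\log x)^{-1/2}\le\e\le1$.
Apart from $O(\e^c x)$ exceptional moduli $m\le x$, every $A\subset\Z_m$
satisfying \eqref{avoid} has
\[
|A|\le m^{1/2-\e/4}.
\]
\end{theorem}

All implied constants in this paper are absolute. Theorem 1.1 of \cite{FG} has
the larger factor $(10\omega(m))^{2\omega(m)}$ in place of $(n+1)^n$.
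Theorem 1.2 of \cite{FG} has $\e/5$ in place of $\e/4$, and
$\exp(-(\log\e^{-1})^{1/10})$, which is $\gg\e^c$, in place of $\e^c$. So both
are contained in the statements above.

Given a function $\e(m)\to0$, we may apply Theorem \ref{th2} with $\e$ the
larger of $(\log x)^{-1/2}$ and $4\sup_{m>\sqrt x}\e(m)$, and let
$x\to\infty$. This gives the qualitative statement.

\begin{cor}[Ford and Gabdullin \cite{FG}]
If $\e(m)\to0$, then there is a set of moduli $m$ of density $1$ for which
\eqref{avoid} implies $|A|\le m^{1/2-\e(m)}$.
\end{cor}

The only earlier proof known to us is that of \cite{FG}. It treats square-free
moduli by induction on $\omega(m)$, using second moments of character sums and
estimates for sums over pairs of sets of primes. It reaches almost all moduli
through Ford's Poisson approximation theorem for prime factors \cite{F}, a tail
bound for the smooth part of an integer, and the Hardy--Ramanujan inequality.
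We need none of these. The induction is replaced by one explicit weight
function, and the Poisson approximation by two linear inequalities for first
moments and a short counting argument. The only results we quote are the value
of the quadratic Gauss sum and the classical estimates of Chebyshev and
Mertens.

In Section \ref{Sec2} we obtain Theorem \ref{th1} from Delsarte's inequality
\cite{D}. This approach to power residues was developed by Matolcsi and Ruzsa
\cite{MR1,MR2}, who carried it out for cubes. At primes $1\pmod4$ our weight is
the usual one, corresponding to the theta function argument in \cite{N}. At
primes $3\pmod4$ we add mass at the origin until the Gauss sums lie in a narrow
sector; Fan and Lott \cite{FL} also confine weighted Gauss sums to a sector in
their work on the problem in $\Z$. We then average over the sign of the added
mass, and this produces the parity saving discovered in \cite{FG}.

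In Section \ref{Sec3} we reduce Theorem \ref{th2} to Lemma \ref{gap}, a
statement about gaps between prime factors. This reduction is the truncation
argument of \cite{FG}. In Section \ref{Sec4} we prove the lemma. There we keep
the idea from \cite{FG} of looking for two consecutive large gaps, so that one
of them has the right parity. The way we combine the two linear inequalities is
familiar from drift arguments for Markov chains (see, for instance, \cite{HM}).

\section{Proof of Theorem \ref{th1}}\label{Sec2}

For a function $F$ on $\Z_m$ put
$\widehat F(r)=\sum_{a\in\Z_m}F(a)e^{2\pi ira/m}$.

\begin{lem}[Delsarte's inequality]\label{del}
Suppose that $F\colon\Z_m\to\R$ vanishes outside $R_m$ and that
$\Re\widehat F(r)\ge0$ for all $r$. If $A$ satisfies \eqref{avoid}, then
$|A|\widehat F(0)\le mF(0)$.
\end{lem}

\begin{proof}
By \eqref{avoid} and Fourier inversion,
\[
|A|F(0)=\sum_{a,b\in A}F(a-b)
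=\frac1m\sum_{r\in\Z_m}|\widehat{\one_A}(r)|^2\,\Re\widehat F(r)
\ge\frac{|A|^2}{m}\widehat F(0). \qedhere
\]
\end{proof}

For a prime $p$ and a real number $t$, define a function on $\Z_p$ by
\[
f_{p,t}(a)=\#\{z\in\Z_p: z^2=a\}+t\sqrt p\,\one_{a=0}.
\]
It vanishes outside $R_p$, and
\[
\widehat{f_{p,t}}(r)=\sqrt p\,(\gamma_p(r)+t),\qquad\text{where}\quad
\gamma_p(r)=\frac1{\sqrt p}\sum_{z\in\Z_p}e^{2\pi irz^2/p}.
\]
Here $\gamma_p(0)=\sqrt p$. For $r\ne0$, the normalized Gauss sum
$\gamma_p(r)$ is $0$ if $p=2$, is $\pm1$ if $p\equiv1\pmod4$, and is $\pm i$ if
$p\equiv3\pmod 4$.

Write $m=uv$, where $v$ is the product of the $n$ prime factors of $m$ which
are $3\pmod4$. Our weight is
\[
F=\frac{F_n+F_{-n}}2,\qquad\text{where}\quad
F_t(a)=\prod_{p\mid u}f_{p,1}(a)\prod_{p\mid v}f_{p,t}(a)\quad(a\in\Z_m).
\]
By the Chinese remainder theorem, $F$ vanishes outside $R_m$.

To check that $\Re\widehat F(r)\ge0$, write
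$r/m\equiv\sum_{p\mid m}r_p/p\pmod1$ with integers $r_p$, and abbreviate
$\gamma_p=\gamma_p(r_p)$. Then
\[
\widehat{F_t}(r)=C\prod_{p\mid v}(\gamma_p+t),\qquad\text{where}\quad
C=\sqrt m\prod_{p\mid u}(\gamma_p+1)\ge0.
\]
Split the primes dividing $v$ into the set $S$ where $\gamma_p=\pm i$ and the
set $T$ where $\gamma_p=\sqrt p$, and put $w=\prod_{p\in S}(\gamma_p+n)$. This
product has at most $n$ factors, each with argument in $[-1/n,1/n]$. Hence
$|\arg w|\le1$ and $\Re w>0$. Also
$\prod_{p\in S}(\gamma_p-n)=(-1)^{|S|}\overline w$. Therefore
\[
\Re\widehat F(r)=\frac{C\,\Re w}{2}
\bigg(\prod_{p\in T}(\sqrt p+n)+(-1)^{|S|}\prod_{p\in T}(\sqrt p-n)\bigg)\ge0,
\]
because $|\sqrt p-n|\le\sqrt p+n$.

Finally, $f_{p,t}(0)=1+tp^{1/2}$ and $\widehat{f_{p,t}}(0)=p(1+tp^{-1/2})$.
When we expand the products over $p\mid v$ and average over $t=\pm n$, the odd
powers of $t$ cancel. Thus (with $0^0=1$)
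\begin{align*}
F(0)&=\prod_{p\mid u}(1+p^{1/2})
\sum_{\substack{d\mid v\\ \omega(d)\text{ even}}}n^{\omega(d)}d^{1/2},\\
\frac{\widehat F(0)}m&=\prod_{p\mid u}(1+p^{-1/2})
\sum_{\substack{d\mid v\\ \omega(d)\text{ even}}}n^{\omega(d)}d^{-1/2}.
\end{align*}
The ratio of the two products is $u^{1/2}$, and the second sum is at least $1$.
Every $d$ which occurs is at most $v/q$, since for odd $n$ it must omit a prime
factor of $v$. Lemma \ref{del} now gives
\[
|A|\le u^{1/2}(v/q)^{1/2}\sum_{d\mid v}n^{\omega(d)}=m^{1/2}q^{-1/2}(n+1)^n,
\]
as required.

\section{Proof of Theorem \ref{th2}}\label{Sec3}

From now on $x$ is large, since for bounded $x$ we have $\e\gg1$ and there is
nothing to prove. For any $m$, put $n=\omega_3(m)$ and list the distinct prime
factors of $m$ which are $3\pmod4$ as $q_1>q_2>\dots>q_n$. In the next section
we prove the following counterpart of \cite[Lemma 3.2]{FG}.

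\begin{lem}\label{gap}
Let $x$, $\e$ and $c$ be as in Theorem \ref{th2}. Apart from $O(\e^cx)$
exceptions, each $m\le x$ has an odd index $k\le n$ such that
\begin{equation}\label{jump}
q_k>x^{\e}q_{k+1}q_{k+2}\cdots q_n.
\end{equation}
\end{lem}

Let $P(m)$ be the product of the prime powers $p^a\,\|\,m$ with $a\ge2$. We
have
\[
\sum_{m\le x}\big(\omega(m)+\log P(m)\big)
\le\sum_{p\le x}\frac xp+\sum_p\sum_{a\ge2}\frac{x\log p^a}{p^a}
\ll x\log\log x.
\]
So the number of $m\le x$ with $\omega(m)+\log P(m)>(\log x)^{1/3}$ is
$\ll x(\log x)^{-1/4}\le\e^{1/2}x$. Since $\e\log x\ge(\log x)^{1/2}$, all
other $m\le x$ satisfy
\begin{equation}\label{small}
P(m)(n+1)^n\le x^{\e/4}.
\end{equation}

It remains to treat an $m\le x$ which satisfies \eqref{small}, and
\eqref{jump} with $k$ odd. Let $m_1$ be the least common multiple of $P(m)$ and
$q_{k+1}\cdots q_n$. Then $m_2=m/m_1$ is square-free and coprime to $m_1$. As
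$q_k>P(m)$, the prime factors of $m_2$ which are $3\pmod 4$ are exactly
$q_1,\dots,q_k$.

Let $A\subset\Z_m$ satisfy \eqref{avoid}, and partition it into residue classes
modulo $m_1$. A number which is $0$ modulo $m_1$ and a square modulo $m_2$ is a
square modulo $m$. So each non-empty part reduces injectively to a subset of
$\Z_{m_2}$ with no non-zero square difference. By Theorem \ref{th1},
\eqref{jump} and \eqref{small},
\begin{align*}
|A|&\le m_1(m_2/q_k)^{1/2}(k+1)^k=m^{1/2}(m_1/q_k)^{1/2}(k+1)^k\\
&\le m^{1/2}x^{-\e/2}P(m)^{1/2}(n+1)^n\le m^{1/2}x^{-\e/4}\le m^{1/2-\e/4}.
\end{align*}
Thus Theorem \ref{th2} follows from Lemma \ref{gap}.

\section{Proof of Lemma \ref{gap}}\label{Sec4}

In this section $p$ denotes any prime and $q$ a prime which is $3\pmod4$. We
use the estimates of Chebyshev and Mertens \cite[Chapters 2 and 4]{MV}: for
$z\ge2$,
\begin{gather}
\sum_{d\le z}\Lambda(d)\ll z,\qquad
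\sum_{p\le z}\frac{\log p}{p}\ll\log z,\qquad
\prod_{p\le z}\Big(1-\frac1p\Big)\gg\frac1{\log z},\label{cheb}\\
\sum_{q\le z}\frac{\log q}q=\frac{\log z}2+O(1),\qquad
\sum_{q\le z}\frac1q=\frac{\log\log z}2+C_0+O\Big(\frac1{\log z}\Big),
\label{mert}
\end{gather}
where $\Lambda$ is von Mangoldt's function and $C_0$ is a constant.

For periodic subsets of $\N$ and periodic functions of $m\in\N$, we write $\PR$
for the density and $\E$ for the mean value. By the Chinese remainder theorem,
the events $p\mid m$, for finitely many distinct primes $p$, are independent
with probabilities $1/p$. The next lemma lets us work with densities
throughout. It is a crude one-sided substitute for the Kubilius model, and its
proof is the standard device for bounding sums of multiplicative functions
(compare \cite[Chapter 0]{HT}).

\begin{lem}\label{transfer}
Let $2\le y\le x$, and suppose that membership of $m$ in $B\subset\N$ depends
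only on which primes $p\le y$ divide $m$. Then
\[
|B\cap[1,x]|\ll x\Big(\PR(B)+\frac{\log y}{\log x}\Big).
\]
\end{lem}

\begin{proof}
Sum the identity $\log x=\log(x/m)+\sum_{dl=m}\Lambda(d)$ over
$m\in B\cap[1,x]$. We have $\sum_{m\le x}\log(x/m)\le x$. If $d$ is a power of
a prime greater than $y$, then $dl\in B$ implies $l\in B$. Hence, by
\eqref{cheb},
\begin{align*}
|B\cap[1,x]|\log x
&\le x+\sum_{p\le y}\frac{x\log p}{p-1}
+\sum_{l\in B\cap[1,x]}\ \sum_{d\le x/l}\Lambda(d)\\
&\ll x\log y+x\sum_{l\in B\cap[1,x]}\frac1l.
\end{align*}
For $l\in B\cap[1,x]$, the numbers $lh$, where $h$ has no prime factor $\le x$,
form a subset of $B$ of density $l^{-1}\prod_{p\le x}(1-1/p)\gg(l\log x)^{-1}$.
These subsets are disjoint, so the last sum is $\ll\PR(B)\log x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gap}]
Let $y_0=x^\e$ and $y_{j+1}=y_j^{12}$, and let $J$ be the largest integer with
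$12^J\le\e^{-1/2}$. Then $y_0\ge\exp(\sqrt{\log x})$ and
$y_J\le x^{\sqrt\e}$. Put
\[
X_j=\frac1{\log y_j}\sum_{q\mid m,\ q\le y_j}\log q.
\]
Let $E_j$ be the event that exactly two primes $q\in(y_j,y_{j+1}]$ divide $m$,
one in $(y_j^5,y_j^6]$ and the other in $(y_j^{11},y_j^{12}]$. By \eqref{mert},
for large $x$ and all $j\ge0$ we have $\E X_j\le1$ and
\begin{align*}
\PR(E_j)&=\prod_{y_j<q\le y_j^{12}}\Big(1-\frac1q\Big)
\bigg(\sum_{y_j^5<q\le y_j^6}\frac1{q-1}\bigg)
\bigg(\sum_{y_j^{11}<q\le y_j^{12}}\frac1{q-1}\bigg)\\
&=\frac{\log(6/5)\log(12/11)}{4\sqrt{12}}+o(1)\ge\delta:=10^{-3}.
\end{align*}

Say that step $j$ \emph{succeeds} if $X_j\le4$ and $E_j$ holds. In that case
the two primes in $E_j$ are $q_s$ and $q_{s+1}$ for some $s$, and
$q_{s+2}\cdots q_n=y_j^{X_j}\le y_j^4$. Hence
\[
q_{s+1}>y_j^5\ge x^\e q_{s+2}\cdots q_n
\qquad\text{and}\qquad
q_s>y_j^{11}\ge x^\e q_{s+1}\cdots q_n.
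\]
So \eqref{jump} holds for both $k=s$ and $k=s+1$, one of which is odd. Let
$B_j$ be the set of $m$ for which none of the steps $0,\dots,j-1$ succeeds,
with $B_0=\N$. We have shown that all exceptions to the lemma lie in $B_J$.

Put $a_j=\PR(B_j)$ and $b_j=\E(X_j\one_{B_j})$. Both $B_j$ and $X_j$ are
determined by the prime factors of $m$ up to $y_j$. They are therefore jointly
independent of $E_j$ and of $X_{j+1}-X_j/12$, which are determined by the prime
factors in $(y_j,y_{j+1}]$. Since $\one_{X_j\le4}\ge1-X_j/4$, we get
\[
a_{j+1}=a_j-\PR(E_j)\,\PR(B_j\cap\{X_j\le4\})
\le a_j-\delta\Big(a_j-\frac{b_j}4\Big).
\]
Since $B_{j+1}\subset B_j$ and $\E X_{j+1}\le1$, we also get
\[
b_{j+1}\le\E(X_{j+1}\one_{B_j})
=\frac{b_j}{12}+a_j\,\E\Big(X_{j+1}-\frac{X_j}{12}\Big)
\le\frac{b_j}{12}+a_j.
\]
Adding $\delta/2$ times the second inequality to the first gives
\[
a_{j+1}+\frac\delta2b_{j+1}
\le\Big(1-\frac\delta2\Big)a_j+\frac7{12}\cdot\frac\delta2b_j
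\le\Big(1-\frac\delta2\Big)\Big(a_j+\frac\delta2b_j\Big).
\]
Now $a_0=1$, $b_0\le1$ and $J>\log(\e^{-1})/(2\log12)-1$. As $4\log12<10$, it
follows that
\[
\PR(B_J)\le2e^{-\delta J/2}\ll\e^{\delta/(4\log12)}\le\e^c.
\]
Lemma \ref{transfer} with $y=y_J$ then yields
$|B_J\cap[1,x]|\ll(\e^c+\e^{1/2})x\ll\e^cx$. This proves Lemma \ref{gap}, and
with it Theorem \ref{th2}.
\end{proof}

\end{document}
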